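\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def \R {{\mathbb R}}
\def \Z {{\mathbb Z}}
\def \cB {{\mathcal B}}
\def \Cov {\operatorname{Cov}}
\def \Var {\operatorname{Var}}

\begin{document}

\title[Random walks generated by a conservative field]{Random walks generated by an equilibrium conservative field are not Brownian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a nearest neighbour random walk driven by the slope of a one dimensional Edwards--Wilkinson interface in equilibrium. This is the Gaussian counterpart of the random walk on the symmetric exclusion process, for which the predictions at zero speed conflict. We show that the invariance principle fails at zero speed, for every rate of the environment and however weak the interaction: under diffusive scaling, no subsequence converges to a Brownian motion.
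\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this note is a random walk on $\Z$ whose environment has a conserved quantity. Fix $\nu>0$ and let $(\eta_t(x))_{t\in\R,\,x\in\Z}$ be the stationary solution of
\begin{equation}\label{sde}
d\eta_t(x)=\nu\Delta\eta_t(x)\,dt+\sqrt{2\nu}\,\big(dB_t(x+1)-dB_t(x)\big)
\end{equation}
for which $\eta_t$ is a family of independent standard normal variables. Here $\Delta$ is the discrete Laplacian and the $B(x)$ are independent Brownian motions. This is the Gaussian Ginzburg--Landau dynamics, that is, the slope of the discrete Edwards--Wilkinson interface. It is a centred Gaussian field with
\[
E\,\eta_t(x)\eta_s(y)=p_{|t-s|}(x-y),
\]
where $p_t$ is the kernel of the random walk with generator $\nu\Delta$. Up to a constant, this is also the covariance of the symmetric exclusion process.

The walk starts at $X_0=0$ and makes a step $\pm1$ at each integer time, with
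\[
P(X_{t+1}=X_t+1\mid \eta,X_0,\dots,X_t)=g(\eta_t(X_t)).
\]
We assume that $g$ is $C^1$ and that, for some $\kappa>0$ and all $z\in\R$,
\begin{equation}\label{G}
\kappa\le g(z)\le1-\kappa,\qquad \kappa e^{-|z|/\kappa}\le g'(z)\le 1/\kappa .
\end{equation}
Throughout, $P$ averages over both the walk and the environment. The walk is called \emph{symmetric} if $g(-z)=1-g(z)$, in which case $X$ and $-X$ have the same law.

\medskip
{\it Remark:} The example to keep in mind is $g(z)=\frac12+b\tanh z$ with $0<b<\frac12$. No assumption is made on the size of $b$ or $\nu$. A decreasing $g$ is covered by changing the sign of $\eta$.

\medskip
\noindent We prove the following.

\begin{theorem}\label{thm1}
Let $\nu>0$, let $g$ satisfy \eqref{G}, and let $\sigma\ge0$. There is no sequence of values $n\to\infty$ along which $(X_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law to $\sigma$ times a standard Brownian motion.
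\end{theorem}

\noindent In particular the symmetric walk obeys no annealed invariance principle, and hence no quenched one with deterministic centring. Our second result says where the anomaly can be seen if $\sqrt t$ is nonetheless the right scale. Let $\tau$ be the hitting time of $-1$. For simple random walk, $E[\tau\wedge t]$ is of order $t^{1/2}$.

\begin{theorem}\label{thm2}
Suppose that the walk is symmetric and that the variables $t^{-1/2}\max_{s\le t}|X_s|$, $t\ge1$, are tight. Then there is $c>0$ such that, for all large $t$,
\[
E[\tau\wedge t]\ \ge\ t^{1/2+c}.
\]
\end{theorem}

\noindent In environments that forget their past quickly, central limit theorems are known in many cases \cite{RV,ABBT}. For the contact process on $\Z$ see \cite{dHS} and the paper of Mountford and Vares \cite{MV}, which covers every supercritical infection rate. For the symmetric exclusion process, Hil\'ario, Kious and Teixeira \cite{HKT} proved a central limit theorem when the speed is not zero. Conchon-Kerjan, Kious and Rodriguez \cite{CKR} showed that this omits at most one density, and they list the fluctuations at that density as an open problem.

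Numerical and heuristic work on this walk, and on its interface version, has suggested subdiffusive and superdiffusive regimes \cite{AT,Go}, the exponent $2/3$ \cite{BP}, and diffusive scaling up to logarithms \cite{Hu}. The closest rigorous results that we know are a polynomial lower bound for weakly interacting symmetric walks in fields that mix faster than ours \cite{BHKT}, and limit theorems where the parameters change with the scale \cite{JM} or the environment follows the deterministic heat equation \cite{HS}. To our knowledge, Theorem \ref{thm1} is the first proof that a diffusive conservative environment on $\Z$, at fixed parameters, destroys the invariance principle. We do not determine whether the displacement is of order $\sqrt t$ or larger. The proof also uses that $\eta$ is Gaussian, so the question for the exclusion process itself remains open.

\medskip
\noindent The argument compares two estimates for the probability that a forward and a backward walk, started side by side, both stay to the right of the origin for time $T$. A decomposition in the manner of Sparre Andersen \cite{SA} shows that this probability is essentially at least $1/T$ (Section \ref{s:walks}). For a Brownian walk each of the two events has probability of order $T^{-1/2}$, so they would have to be nearly independent. But one prefers large values of $\eta$, the other prefers small values, and the conservation law makes them share a part of the field on every dyadic scale. We show that each scale costs a fixed factor (Section \ref{s:strict}).

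For this we must know that the walk still feels the field on large scales. We deduce it from an approximate Galilean invariance (Section \ref{s:galilei}): during a time $r^2$, raising the field by a large multiple of $r^{-1/2}$ helps the walk at least as much as translating the whole system by $r$. The use of a slowly applied symmetry is in the spirit of the Mermin--Wagner argument. The idea of making the system forget one extra step of the walk appears in \cite{MV}, in the proof that the variance is positive, and also in \cite{CKR}.

\medskip
\noindent Constants $c,C$ may change from line to line and depend only on $\nu$ and $\kappa$, unless otherwise indicated. We use positive integers $M$ and $K$, and the scales
\[
r_k=2^{k-1}r_1,\qquad 1\le k\le K,
\]
where $r_1$ is a positive multiple of $4$. The letters $\Lambda$ and $\Gamma$ denote subsets of $\{1,\dots,K\}$.

\section{A reminder on Gaussian fields}\label{s:remind}

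The first statement is a form of Slepian's inequality. It follows from the Gaussian interpolation formula, since the mixed derivatives of the product across different blocks are nonnegative; see \cite{Ka,Pi}.

\begin{lemma}\label{slepian}
Let $(\zeta^1,\dots,\zeta^m)$ and $(\tilde\zeta^1,\dots,\tilde\zeta^m)$ be centred Gaussian vectors, split into blocks so that $\zeta^i$ and $\tilde\zeta^i$ have the same law for each $i$. Suppose that the covariance of any two coordinates in different blocks is no larger for $\zeta$ than for $\tilde\zeta$. Then
\[
E\prod_i\phi_i(\zeta^i)\le E\prod_i\phi_i(\tilde\zeta^i)
\]
for all bounded, Lipschitz, nonnegative and coordinatewise nondecreasing $\phi_i$.
\end{lemma}

The next collects Dudley's bound and the Borell--TIS inequality \cite[Theorems 1.3.3 and 2.1.1]{AdT}.

\begin{lemma}\label{maxima}
Let $(\zeta_a)$ be a finite centred Gaussian family with variances at most $V$.

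(i) If the indices lie in $[0,R]^2$ and $E(\zeta_a-\zeta_b)^2\le V|a-b|^{1/4}$, then $E\max_a|\zeta_a|$ is bounded by a constant depending only on $V$ and $R$.

(ii) For $y>0$, $P(\max_a\zeta_a>E\max_a\zeta_a+y)\le e^{-y^2/2V}$.
\end{lemma}

We now isolate one Gaussian variable on each scale. Fix a smooth function $\chi:\R\to[0,1]$, supported in $(3/4,3)$ and equal to $1$ on $[1,2]$. Fix also a smooth $\Theta$ supported in $[-1,5]$, with $0\le\Theta'\le1$ on $[0,\infty)$ and $\Theta'=1$ on $[0,4]$. Put
\[
H_k(t,x)=Mr_k^{1/2}\,\chi(t/r_k^2)\,\Theta\big(x/(Mr_k)\big),\qquad h_k(t,x)=H_k(t,x+1)-H_k(t,x).
\]
On the half line $x\ge0$ we have $0\le h_k\le r_k^{-1/2}$, and $h_k$ vanishes there unless $\frac34r_k^2<t<3r_k^2$ and $x\le5Mr_k$. Moreover
\begin{equation}\label{plateau}
h_k=r_k^{-1/2}\quad\text{on }[r_k^2,2r_k^2]\times[0,3Mr_k].
\end{equation}
The $h_k$ have disjoint supports in time.

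\begin{lemma}\label{bumps}
There is $c_1>0$ such that, for $0<\beta\le c_1M^{-3/2}$, one can define independent standard normal variables $W_1,\dots,W_K$, jointly Gaussian with $\eta$, so that $\eta-\beta\sum_kW_kh_k$ is independent of $(W_k)$.
\end{lemma}

\begin{proof}
Let $f_k=(\partial_t-\nu\Delta)H_k/\sqrt{2\nu}$ and $V_k=\sum_x\int f_k(t,x)\,dB_t(x)$. The function $f_k$ is bounded by $CMr_k^{-3/2}$ and its support has volume at most $CMr_k^3$, so $\Var V_k\le CM^3$. The $V_k$ are independent. By \eqref{sde}, the function $E[V_k\eta_t(x)]$ solves the same forced heat equation as $h_k$, and both vanish for $t\le\frac34r_k^2$. Hence they are equal. Let $W_k$ be $\beta V_k$ plus an independent centred normal variable that brings the variance to $1$.
\end{proof}

For a Gaussian field $\zeta$ that is stationary in $x$, we write $\|\zeta\|_\xi$ for the square root of its spectral density at $\xi\in[-\pi,\pi]$, normalized so that $\|\eta_t\|_\xi=1$. For jointly stationary fields this obeys the triangle inequality, and
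\begin{equation}\label{spec}
|\Cov(\zeta(x),\zeta'(y))|\le\frac1{2\pi}\int_{-\pi}^{\pi}\|\zeta\|_\xi\,\|\zeta'\|_\xi\,d\xi .
\end{equation}
The shift $(\theta_y\zeta)(x)=\zeta(x+y)$ acts as the Fourier multiplier $e^{i\xi y}$. The operator $A=-\nu\Delta$ acts as $a=2\nu(1-\cos\xi)$, which is of order $\xi^2$.

Each Fourier mode of $\eta$ is a stationary Ornstein--Uhlenbeck process of rate $a$. The usual bridge decomposition on an interval $[t_1,t_2]$ therefore reads $\eta_t=m_t+b_t$, where
\begin{equation}\label{bridge}
\begin{gathered}
m_t=\frac{\sinh((t_2-t)A)\,\eta_{t_1}+\sinh((t-t_1)A)\,\eta_{t_2}}{\sinh((t_2-t_1)A)},\\
b_t=\int_{t_1}^tQ(s,t)\sqrt{2A}\;d\tilde B_s,\qquad Q(s,t)=\frac{\sinh((t_2-t)A)}{\sinh((t_2-s)A)} .
\end{gathered}
\end{equation}
The $\tilde B(x)$ are independent Brownian motions, independent of the field outside $(t_1,t_2)$. The multiplier of $Q(s,t)$ lies in $[0,e^{-a(t-s)}]$.

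Finally, set $\varepsilon_*=e^{-3300}$. If a random set $\mathcal S\subseteq\{1,\dots,K\}$ satisfies $P(\Gamma\subseteq\mathcal S)\le\varepsilon_*^{|\Gamma|}$ for every $\Gamma$, we call it \emph{sparse}. By a union bound, a sparse set satisfies
\begin{equation}\label{sparse}
P(|\mathcal S|>K/300)\le 2^K\varepsilon_*^{K/300}\le e^{-10K}.
\end{equation}

\section{Forward and backward walks}\label{s:walks}

To each $(t,x)\in\Z^2$ with $t+x$ even we attach an arrow $e(t,x)=\pm1$. Given $\eta$, the arrows are independent and equal $+1$ with probability $g(\eta_t(x))$. A \emph{forward path} moves from $(t,x)$ to $(t+1,x+e(t,x))$. A \emph{backward path} lives on the odd sites and moves from $(t+1,x)$ to $(t,x-e(t,x))$. Two paths of the same kind coalesce when they meet, and a forward path never crosses a backward path. Backward walks of this kind are used in \cite{ABF}.

Let $\hat X_t$ be the position at time $-t$ of a backward path started at time $0$. It is a walk of the kind defined in the introduction, with $g$ and $\eta$ replaced by
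\[
\hat g(z)=1-g(-z),\qquad\hat\eta_t(x)=-\eta_{-t-1}(x).
\]
The function $\hat g$ satisfies \eqref{G}, and $\hat\eta$ has the law of $\eta$. Also, $-\hat X$ is a walk with function $g$ in the field $\eta_{-t-1}(-x)$. Hence
\begin{equation}\label{dual}
\hat X-\hat X_0\ \text{ has the law of }\ -X .
\end{equation}

For even $x\ge0$, let $F(x,T)$ be the event that the forward path from $(0,x)$ is nonnegative on $[0,T]$. For odd $y>0$, let $G(y,T)$ be the event that the backward path from $(0,y)$ is nonnegative on $[-T,0]$. Given the field, these events are independent. Their conditional probabilities are nondecreasing Lipschitz functions of finitely many values of $\eta$ and of $\hat\eta$ respectively, all at nonnegative times and sites. Since
\begin{equation}\label{cross}
\Cov(\eta_t(x),\hat\eta_s(y))=-p_{t+s+1}(x-y)\le0\qquad(s,t\ge0),
\end{equation}
Lemma \ref{slepian} gives
\begin{equation}\label{harris}
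P\big(F(x,T)\cap G(y,T')\big)\le P(F(x,T))\,P(G(y,T')).
\end{equation}
The next lemma bounds the left side from below.

\begin{lemma}\label{arms}
For even $S$,
\begin{equation}\label{arms1}
\sum_{0\le s\le S,\ s\text{ even}}P\big(F(0,S-s)\cap G(1,s)\big)\ \ge\ 1 .
\end{equation}
If $S=Nm$, where $m$ and $x$ are positive and even, then
\begin{equation}\label{arms2}
\sum_{j=0}^{N-1}P\big(F(x,S-jm)\cap G(x-1,jm)\big)\ \ge\ 1-N\,P\Big(\min_{t\le m}X_t\le-x\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be the smallest even time in $[0,S]$ such that the forward path from $(s,0)$ is nonnegative on $[s,S]$. We claim that the backward path from $(s,1)$ is nonnegative on $[0,s]$. If not, let $s'<s$ be the largest time at which it equals $-1$. This time is even. The forward path from $(s',0)$ stays to the right of the backward path, so it is nonnegative on $[s',s]$ and is at least $2$ at time $s$. Afterwards it stays weakly to the right of the path from $(s,0)$. This contradicts the choice of $s$. The claim and stationarity give \eqref{arms1}.

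Now take $j$ with $jm\le s\le(j+1)m$, and suppose that the forward path from $(jm,x)$ stays positive until time $(j+1)m$. Then it is at least $2$ at time $s$, so it is nonnegative until time $S$. It also lies to the right of the backward path from $(s,1)$, which is therefore at most $x-1$ at time $jm$. So the backward path from $(jm,x-1)$ is nonnegative on $[0,jm]$. This gives \eqref{arms2}.
\end{proof}

Put $\varepsilon_0=\varepsilon_*^2/4$. Both theorems will be proved in a situation where
\begin{equation}\label{tight}
P\Big(\max_{t\le2r_k^2}|X_t|\ge Mr_k/2\Big)\le\varepsilon_0\qquad\text{for }1\le k\le K .
\end{equation}
By \eqref{dual}, the same bound then holds for $\hat X-\hat X_0$. For a walk started in $[0,r_1]$, call the scale $k$ \emph{high} if the walk reaches $3Mr_k$ by time $2r_k^2$.

\begin{lemma}\label{high}
There is $M_0$ such that, if $M\ge M_0$ and \eqref{tight} holds, the set of high scales is sparse.
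\end{lemma}

\begin{proof}
By translation invariance it is enough to treat a walk started at $r_1$. Let $D_k=[0,2r_k^2]\times[2Mr_k,3Mr_k]$, and let $E_k$ be the event that some forward path goes from the left side of $D_k$ to its right side inside $D_k$. If $k$ is high, then $E_k$ occurs. On $E_k$ the forward path from $(0,5Mr_k/2)$ must reach one of these two sides, because paths do not cross. Hence $P(E_k)\le\varepsilon_0$. The boxes are disjoint, so given $\eta$ the $E_k$ are independent. The conditional probability of $E_k$ is a nondecreasing function of the field in $D_k$.

Let $\beta=c_1M^{-3/2}$. Use Lemma \ref{bumps} and \eqref{plateau} on the scale $2r_k$, shifted in time. They show that the field in $D_k$ has the law of $\beta(2r_k)^{-1/2}W_k+\zeta_k$, with $W_k$ standard normal and $\zeta_k$ an independent Gaussian field. Take the $\zeta_k$ independent of each other and of $(W_k)$, and let $\Cov(W_k,W_l)=\frac1{10}2^{-|k-l|/2}$ for $k\ne l$. For $k<l$, the covariance between points of $D_k$ and $D_l$ is then $\beta^2/(20r_l)$.

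The true covariance is $p_t(x)$ with $t\le2r_l^2$ and $|x|\ge Mr_l/2$. As $p_t(x)$ decreases in $|x|$, a fourth moment estimate bounds it by $Cr_l^4|x|^{-5}\le CM^{-5}/r_l$. So for $M$ large Lemma \ref{slepian} gives
\[
P\Big(\bigcap_{k\in\Gamma}E_k\Big)\le E\prod_{k\in\Gamma}\phi_k(W_k),\qquad \phi_k(w)=P(E_k\mid W_k=w).
\]
The covariance matrix of $(W_k)_{k\in\Gamma}$ has its spectrum in $[\frac12,\frac32]$. Its density with respect to the standard Gaussian law is therefore at most $\prod_k\sqrt2\,e^{w_k^2/6}$. By Cauchy--Schwarz, each $k$ contributes a factor at most $\sqrt2\cdot3^{1/4}\sqrt{\varepsilon_0}\le\varepsilon_*$.
\end{proof}

\section{An approximate Galilean invariance}\label{s:galilei}

In this section $M$ is fixed and $r_1$ is large in terms of $M$. We first consider a single scale $r=r_k$ and the time interval $I=[r^2,2r^2]$.

Let $\ell=\lfloor r/(6M)\rfloor$. Starting at time $\frac54r^2$, mark off $3Mr$ consecutive \emph{slots}, each made of $\ell$ integer times. Choose one time $s_j$ in the $j$th slot. The corresponding \emph{shear} is the right continuous step function $J$ that starts from $0$ and jumps at each time $s_j+1$, by $+2$ if $j\le3Mr/2$ and by $-2$ otherwise. Thus $J$ is even and nonnegative, reaches $3Mr$, and vanishes outside $(\frac54r^2,\frac74r^2)$.

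Given a deterministic shear, use \eqref{bridge} on $I$ and define
\[
\eta'_t=m_t+b'_t,\qquad b'_t=\int_{r^2}^tQ(s,t)\sqrt{2A}\;\theta_{-J_s}\,d\tilde B_s\qquad(t\in I).
\]
Outside $I$ let $\eta'=\eta$. Shifting the noise does not change its law, so $\eta'$ has the law of $\eta$. The same is true if this operation is carried out on several scales at once. The point is that $\eta'$, seen from the moving frame, is close to $\eta$.

\begin{lemma}\label{shear}
For integer $t\in I$,
\begin{equation}\label{decomp}
\eta'_t(x+J_t)=\eta_t(x)+R_t(x)+\sum_{j:\,s_j<t}S_{j,t}(x),
\end{equation}
where the centred Gaussian fields $R$ and $S$ satisfy, uniformly in the shear:

(a) $\Var S_{j,t}(x)\le C(t-s_j)^{-3/2}\exp\big(-c(t-s_j)r^{-3/2}\big)$;

(b) $\|R_t\|_\xi\le C_M\min\big(r|\xi|,1/(r|\xi|)\big)$;

(c) $E\rho\le C_M$, where $\rho$ is the maximum of $r^{1/2}|R_t(x)|$ over the integer points of $I\times[0,3Mr]$.
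\end{lemma}

\begin{proof}
Let $u_t=\theta_{J_t}b'_t$, so that $\|u_t\|_\xi\le1$. Telescoping $\theta_{J_t-J_s}-1$ over the jumps of $J$ gives
\[
u_t-b_t=\sum_{j:\,s_j<t}D_{j,t},\qquad D_{j,t}=Q(s_j+1,t)\,(\theta_{\pm2}-1)\,u_{(s_j+1)-}.
\]
Since $a\le4\nu$, we have $\|D_{j,t}\|_\xi\le C|\xi|e^{-a(t-s_j)}$. Let $\Pi$ be the projection onto the frequencies $|\xi|\le r^{-3/4}$. Then \eqref{decomp} holds with
\[
S_{j,t}=(1-\Pi)D_{j,t},\qquad R_t=\Pi\sum_{j:\,s_j<t}D_{j,t}+(\theta_{J_t}-1)m_t .
\]
Integrating over $|\xi|>r^{-3/4}$ gives (a).

There is one $s_j$ in each slot, so for $|\xi|\le r^{-3/4}$,
\begin{equation}\label{geom}
\sum_{j:\,s_j<t}e^{-a(t-s_j)}\le\min\Big(3Mr,\ 2+\frac1{a\ell}\Big)\le C_M\min\Big(r,\frac1{r\xi^2}\Big).
\end{equation}
For $t\in[\frac54r^2,\frac74r^2]$ we have $\|m_t\|_\xi\le2e^{-ar^2/4}$, and always $|e^{i\xi J_t}-1|\le3Mr|\xi|$. This proves (b).

For (c), we claim that for integers $t<t'$ in $I$,
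\begin{equation}\label{incr}
\|R_{t'}-R_t\|_\xi\le C_M|\xi|\big(1+(t'-t)/r\big).
\end{equation}
At most $2+(t'-t)/\ell$ indices $j$ have $t\le s_j<t'$. Each contributes at most $C|\xi|$, both to the sum of the $D_j$ and to the change of $\theta_J$. For the earlier indices, note that when $s\le\frac74r^2$ the multiplier of $\partial_tQ(s,t)$ is at most $C(a+r^{-2})e^{-a(t-s)}$ in absolute value. By \eqref{geom}, these indices contribute at most $C_M|\xi|(t'-t)/r$. The term involving $m$ vanishes outside $(\frac54r^2,\frac74r^2)$, and inside that interval $\|\partial_tm_t\|_\xi\le Cr^{-2}$. This proves \eqref{incr}.

Write $d=(t'-t)/r^2$, which lies in $[r^{-2},1]$. The right side of \eqref{incr} is at most $C_Mr|\xi|\sqrt d$. Together with (b) this gives
\[
r\,E\big(R_{t'}(x)-R_t(x)\big)^2\le C_M\int_\R\min(y^2d,y^{-2})\,dy\le C_Md^{1/4}.
\]
In the same way (b) gives $rE(R_t(x)-R_t(x'))^2\le C_M|x-x'|/r$ and $rER_t(x)^2\le C_M$. Now apply Lemma \ref{maxima}(i) in the coordinates $(t/r^2-1,x/r)$.
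\end{proof}

Choose a shear on every scale, and write $R^k$ and $\rho_k$ for the corresponding objects.

\begin{lemma}\label{rough}
There is $\rho_*=\rho_*(M)$ such that, for any choice of the shears, the set $\{k:\rho_k>\rho_*\}$ is sparse.
\end{lemma}

\begin{proof}
By \eqref{spec} and Lemma \ref{shear}(b), for $k\le l$ the covariance between values of $r_k^{1/2}R^k$ and $r_l^{1/2}R^l$ is at most, in absolute value,
\[
C_M\sqrt{r_kr_l}\int_0^\infty\min\Big(r_k\xi,\frac1{r_k\xi}\Big)\frac{d\xi}{r_l\xi}\ \le\ C_M2^{-(l-k)/2}.
\]
So $\sum_{k\in\Gamma}\rho_k$ is a maximum of centred Gaussian variables of variance at most $C_M|\Gamma|$. Its mean is at most $C_M|\Gamma|$. Apply Lemma \ref{maxima}(ii).
\end{proof}

The terms $S_{j,t}$ are of order one just after each jump of the frame, and the walk itself has to make these jumps. We deal with both difficulties by placing the jumps at random times that cannot be detected from the path.

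From now on a single walk in an environment $q(t,x)\in[\kappa,1-\kappa]$ is built from independent uniform variables $(U_t)_{t\ge0}$. From $(t,x)$ it steps right if and only if $U_t\le q(t,x)$. We call this the \emph{$q$-walk}. Let $I_k$ be the set of integers in $[r_k^2,2r_k^2)$, and put
\[
v_k=\frac{\log^2r_k}{r_k},\qquad\delta_k=r_k^{-11/20},\qquad w_k(u)=C_2\sqrt{\log r_k}\;u^{-3/4}e^{-c_2ur_k^{-3/2}}.
\]
The constants $c_2$ and $C_2$ are chosen, by Lemma \ref{shear}(a) and a union bound, so that outside probability $r_k^{-200}$
\begin{equation}\label{Sbound}
|S_{j,t}(x)|\le\kappa\,w_k(t-s_j)\quad\text{for all }t\in I_k,\ s_j<t,\ 0\le x\le3Mr_k .
\end{equation}
Summing over integers $u\ge1$, we have
\begin{equation}\label{wsums}
\sum_uw_k(u)\le Cr_k^{3/8}\sqrt{\log r_k},\qquad\sum_u\big(w_k(u)\wedge1\big)^2\le C\log^{2/3}r_k .
\end{equation}
A time $t\in I_k$ is \emph{marked} if $U_t>1-v_k$. A $q$-walk always steps left at marked times. For $t\in I_k$, let $\Sigma_t$ be the sum of $w_k(t-s)$ over the marked times $s\in I_k$ with $s<t$.

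Given $\Gamma$ and $q$, define the \emph{pushed walk} $Y$ as follows. At a time $t\in I_k$ with $k\in\Gamma$, it steps right if and only if $t$ is marked or
\[
U_t\le\min\big\{1-\kappa,\ q(t,Y_t)-\delta_k+\Sigma_t\big\}.
\]
At all other times it follows the rule of the $q$-walk.

\begin{lemma}\label{hidden}
Let $q$ be deterministic. The pushed walk $Y$ can be coupled with a $q$-walk $X'$ from the same starting point so that $Y_t\le X'_t$ for all $t$, outside probability $\sum_kr_k^{-200}$.
\end{lemma}

\begin{proof}
Let $\mathcal Y_t=\sigma(Y_0,\dots,Y_t)$. It is enough to show that, outside the stated probability, the conditional probability of a right step given $\mathcal Y_t$ never exceeds $q(t,Y_t)$. Indeed, $Y$ can then be regenerated from these conditional probabilities, and $X'$ from $q$, using common uniform variables. Fix $k\in\Gamma$ and drop it from the notation. For $t\in I_k$ the conditional probability is at most
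\begin{equation}\label{filter}
q(t,Y_t)-\delta+v+\sum_{s\in I_k,\ s<t}w(t-s)\,P(s\text{ is marked}\mid\mathcal Y_t).
\end{equation}

Fix $s<t$ in $I_k$, and condition on which times other than $s$ are marked in the intervals indexed by $\Gamma$. Let $Z$ be the likelihood of $(Y_0,\dots,Y_t)$ when $s$ is marked, divided by its likelihood when $s$ is not marked. By Bayes' formula,
\[
P(s\text{ is marked}\mid\mathcal Y_t)=E\Big[\frac{vZ}{vZ+1-v}\,\Big|\,\mathcal Y_t\Big]\le2v\,E[Z\mid\mathcal Y_t].
\]
Given the marks, $Y$ is a Markov chain whose transition probabilities at unmarked times lie in $[\kappa/2,1-\kappa/2]$. So $Z$ is a product of one factor for each time in $[s,t)$. The factor at time $s$ is at most $2/\kappa$. The factor at a time $u>s$ differs from $1$ by at most $C(w(u-s)\wedge1)$, and it has conditional mean $1$ when $s$ is not marked. By \eqref{wsums}, for every integer $m\ge1$,
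\[
E[Z^m\mid s\text{ is not marked}]\le\exp\big(C_m\log^{2/3}r\big).
\]
The $m$th moment given that $s$ is marked equals the $(m+1)$th moment given that it is not. Hence $EZ^m\le r^{o(1)}$ for every $m$. By the inequalities of Jensen and Markov, outside probability $r^{-200}$ we have $E[Z\mid\mathcal Y_t]\le r^{1/100}$ for all pairs $s<t$ in $I_k$.

On that event, \eqref{wsums} shows that the last two terms of \eqref{filter} add up to at most $Cr^{-1+1/100+3/8}\log^3r$. This is smaller than $\delta$ for large $r$.
\end{proof}

\section{A strict correlation inequality}\label{s:strict}

We now improve \eqref{harris} by a fixed factor for each scale. Throughout this section $M\ge M_0$, $r_1$ is large in terms of $M$, and \eqref{tight} holds. We write $F=F(x,T)$ and $G=G(y,T')$, where $x,y\in[0,r_1]$ and $T,T'\ge2r_K^2$.

By the local central limit theorem, $p_{t+s+1}(z)\ge c_M/r_k$ when $t,s\in[\frac34r_k^2,3r_k^2]$ and $|z|\le5Mr_k$. We can therefore fix $\beta=\beta(M)\in(0,c_1M^{-3/2}]$ such that
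\begin{equation}\label{beta}
\beta^2\sum_kh_k(t,z)h_k(s,z')\le p_{t+s+1}(z-z')\qquad\text{for all }s,t,z,z'\ge0 .
\end{equation}
Let $(W_k)$ be given by Lemma \ref{bumps} with this $\beta$, and let $\Phi$ be the standard normal distribution function. Fix $L=L(M)$ so large that
\[
\beta L/2\ge\rho_*+1\qquad\text{and}\qquad\Phi(-L/2)\le\varepsilon_* ,
\]
and put $\alpha=\Phi(-L)$.

Let $X$ now be the walk from $x$ in the field $\eta$, built from variables $(U_t)$ independent of $\eta$ and $(W_k)$. On each scale define the shear by taking for $s_j$ the first marked time of the $j$th slot, or the first time of the slot if none is marked. Outside probability $r_k^{-200}$, every slot of scale $k$ contains a marked time.

Call the scale $k$ \emph{bad} if it is high for $X$, or $\rho_k>\rho_*$, or $W_k<-L/2$. The set $\cB$ of bad scales is a union of three sparse sets, by Lemma \ref{high}, by Lemma \ref{rough} applied given $(U_t)$, and by the choice of $L$. So \eqref{sparse} gives
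\begin{equation}\label{fewbad}
P(|\cB|>K/100)\le3e^{-10K}.
\end{equation}
The next lemma says that the walk can hardly survive a lowering of the field except on bad scales.

\begin{lemma}\label{lower}
For every $\Lambda$,
\[
P(F\mid W_k\le-L\text{ for all }k\in\Lambda)\le2\sum_{\Gamma\subseteq\Lambda,\ |\Gamma|\ge|\Lambda|/2}P(F,\ \Gamma\subseteq\cB)+2^Kr_1^{-100}.
\]
\end{lemma}

\begin{proof}
For $k\in\Lambda$ put $\tilde W_k=\Phi^{-1}(\alpha\Phi(W_k))$. This variable is at most $\min(W_k,-L)$, and it has the law of $W_k$ given $W_k\le-L$. Hence
\[
\tilde\eta=\eta-\beta\sum_{k\in\Lambda}(W_k-\tilde W_k)h_k
\]
has the conditional law in the statement, and $\tilde\eta\le\eta$ at nonnegative sites. Let $\tilde X$ be the walk from $x$ in $\tilde\eta$, built from the same $(U_t)$, and let $\tilde F$ be the event that it is nonnegative on $[0,T]$. On $\tilde F$ we have $0\le\tilde X\le X$ up to time $T$, so $\tilde F\subseteq F$.

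One of the sets $\Lambda\cap\cB$ and $\Lambda\setminus\cB$ has at least $|\Lambda|/2$ elements. It is thus enough to show that, for every $\Gamma\subseteq\Lambda$,
\begin{equation}\label{goal}
P(\tilde F,\ \Gamma\cap\cB=\varnothing)\le P(F,\ \text{every }k\in\Gamma\text{ is high})+r_1^{-100}.
\end{equation}

Let $\eta'$ be obtained from $\eta$ by the operation of Section \ref{s:galilei} on the scales in $\Gamma$, and let $J$ be the sum of the corresponding shears. Given $(U_t)$, the field $\eta'$ has the law of $\eta$. In particular it is independent of $(U_t)$. Put $q(t,z)=g(\eta'_t(z))$, and let $Y$ be the pushed walk from $x$ associated with $\Gamma$ and $q$.

Outside probability $3\sum_kr_k^{-200}$, the following hold for every $k\in\Gamma$: each slot contains a marked time, \eqref{Sbound} is satisfied, and $|\eta'|\le C\sqrt{\log r_k}$ on $I_k\times[0,6Mr_k]$. Assume this, and assume that $\tilde F$ occurs and that no scale of $\Gamma$ is bad. We claim that
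\begin{equation}\label{order}
\tilde X_t+J_t\le Y_t\qquad\text{for }0\le t\le T .
\end{equation}

Take $k\in\Gamma$, $t\in I_k$ and $z=\tilde X_t$. As $k$ is not high, $0\le z\le3Mr_k$. As $W_k\ge-L/2$, it follows from \eqref{plateau}, \eqref{decomp} and \eqref{Sbound} that
\[
\tilde\eta_t(z)\le\eta_t(z)-(\rho_*+1)r_k^{-1/2}\le\eta'_t(z+J_t)-r_k^{-1/2}+\kappa\Sigma_t .
\]
By \eqref{G}, $g'\le1/\kappa$ everywhere, and $g'\ge r_k^{-1/20}$ within distance $1$ of $\eta'_t(z+J_t)$. Therefore
\begin{equation}\label{rates}
g(\tilde\eta_t(z))\le\min\big\{1-\kappa,\ q(t,z+J_t)-\delta_k+\Sigma_t\big\}.
\end{equation}

We prove \eqref{order} by induction, noting that its two sides have the same parity. If $t$ is a marked time of some $I_k$ with $k\in\Gamma$, then $\tilde X$ steps left, $J$ increases by at most $2$, and $Y$ steps right. So the order is preserved. At any other time $J$ does not change, and we need only consider the case $\tilde X_t+J_t=Y_t$. In that case a right step of $\tilde X$ forces a right step of $Y$. Inside the intervals indexed by $\Gamma$ this follows from \eqref{rates}. Outside them it holds because $J_t=0$ and $\tilde\eta\le\eta=\eta'$ at the common position. This proves \eqref{order}.

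By \eqref{order}, $Y$ is nonnegative on $[0,T]$, and for each $k\in\Gamma$ it reaches $3Mr_k$ by time $2r_k^2$. These properties pass to any path lying above $Y$. Apply Lemma \ref{hidden} given $\eta'$. Since the $q$-walk has the law of $X$, we obtain \eqref{goal}.
\end{proof}

\begin{proposition}\label{strict}
Let $M\ge M_0$. There are $c_3>0$ and $r_*$, depending on $M$ but not on $K$, such that if $r_1\ge r_*$ and \eqref{tight} holds, then
\[
P(F\cap G)\le4e^{-c_3K}\big(P(F)+\gamma\big)\big(P(G)+\gamma\big),\qquad\gamma=3e^{-9K}+4^Kr_1^{-100}.
\]
\end{proposition}

\begin{proof}
For $w\in\R^K$ let $f(w)=P(F\mid W=w)$. Define $\hat f$ in the same way from $G$, using the field $\hat\eta$. Both functions are nondecreasing.

Take two independent copies $\zeta,\hat\zeta$ of $\eta-\beta\sum_kW_kh_k$, independent of $W$. Compare the pair $(\eta,\hat\eta)$ with the pair
\[
\Big(\zeta+\beta\sum_kW_kh_k,\quad\hat\zeta-\beta\sum_kW_kh_k\Big).
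\]
The marginal laws agree. By \eqref{cross} and \eqref{beta}, the cross covariances of the new pair are at least as large at all nonnegative times and sites. So Lemma \ref{slepian} gives
\[
P(F\cap G)\le E\big[f(W)\hat f(-W)\big].
\]

Among all couplings of two standard normal variables, $(W_k,-W_k)$ minimizes the expected product of two nondecreasing functions. Working one coordinate at a time, we may therefore replace each pair $(W_k,-W_k)$ by any other coupling, and the expectation can only increase. Write $\iota(w)=1_{\{w\le-L\}}$. We choose the coupling whose density with respect to the independent one is
\[
1-(\iota(w)-\alpha)(\iota(w')-\alpha)\ \le\ (1-\alpha^2)\Big(1+\frac{\alpha\,\iota(w)}{1-\alpha^2}\Big)\Big(1+\frac{\alpha\,\iota(w')}{1-\alpha^2}\Big).
\]
The left side is nonnegative and integrates to $1$ in each variable, so it does define a coupling. The right side factorizes. Expanding the product over $k$, and putting $\lambda=\alpha^2/(1-\alpha^2)$, we obtain
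\begin{equation}\label{product}
P(F\cap G)\le(1-\alpha^2)^K\,\Psi\hat\Psi,\qquad\Psi=\sum_\Lambda\lambda^{|\Lambda|}P(F\mid W_k\le-L\text{ for all }k\in\Lambda),
\end{equation}
where $\hat\Psi$ is the corresponding sum for $G$.

Now use Lemma \ref{lower}, and bound the indicator of $|\Gamma|\ge|\Lambda|/2$ by $10^{|\Gamma|-|\Lambda\setminus\Gamma|}$. We have
\[
\sum_\Lambda\ \sum_{\Gamma\subseteq\Lambda\cap\cB}(10\lambda)^{|\Gamma|}(\lambda/10)^{|\Lambda\setminus\Gamma|}\le\exp\big(\lambda K/10+10\lambda|\cB|\big).
\]
The right side is at most $e^{\lambda K/5}$ when $|\cB|\le K/100$, and it is always at most $e^K$. By \eqref{fewbad},
\[
\Psi\le2e^{\lambda K/5}P(F)+6e^{-9K}+4^Kr_1^{-100}\le2e^{\lambda K/5}\big(P(F)+\gamma\big).
\]
The same argument applies to $\hat\Psi$, since $\hat g$ satisfies \eqref{G} and the backward walk satisfies \eqref{tight}. As $(1-\alpha^2)e^{2\lambda/5}\le e^{-\alpha^2/2}$, the proposition follows from \eqref{product} with $c_3=\alpha^2/2$.
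\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that the convergence holds along some sequence. All limits in $n$ below are taken along it with $K$ fixed, and constants may depend on $\sigma$. By \eqref{dual}, the rescaled backward walk has the same limit.

Put $r=r_1=4\lceil\sqrt n/4\rceil$. Choose $M\ge M_0$ so that the limit process leaves $(-M/2,M/2)$ by time $2$ with probability less than $\varepsilon_0$. By Brownian scaling, for each $K$ the condition \eqref{tight} holds once $n$ is large. Let
\[
T=2r_K^2,\qquad F=F(r,T),\qquad G=G(r-1,T).
\]
If $\sigma=0$, then $P(F\cap G)\to1$, which contradicts Proposition \ref{strict} for large $K$. So let $\sigma>0$.

By the reflection principle, if $t/r^2\to u$ then the limits of $P(F(r,t))$ and $P(G(r-1,t))$ are at most $C\min(1,u^{-1/2})$. Proposition \ref{strict} therefore gives
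\begin{equation}\label{upper}
\limsup_nP(F\cap G)\le Ce^{-c_3K}4^{-K}.
\end{equation}

For a lower bound, use \eqref{arms2} with $x=r$, $m=2\lceil r^2/(2K^2)\rceil$ and $N=K^84^K$. In the limit, the subtracted term there is at most $2Ne^{-K^2/(2\sigma^2)}$. By \eqref{harris}, the terms with $j\le K^24^K$ contribute in the limit at most
\[
C\sum_{0\le j\le K^24^K}\min\Big(1,\frac K{\sqrt j}\Big)\frac K{\sqrt N}\ \le\ \frac CK ,
\]
and so do the terms with $N-j\le K^24^K$. For every other $j$, both $jm$ and $S-jm$ exceed $T$, so the corresponding term is at most $P(F\cap G)$. Hence, for $K$ large,
\[
\liminf_nP(F\cap G)\ \ge\ \frac1{2N}\ =\ \frac12K^{-8}4^{-K}.
\]
This is incompatible with \eqref{upper} when $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By tightness there is $M\ge M_0$ such that \eqref{tight} holds for all $r_1$ and $K$. Constants may now depend on this $M$. We have $P(F(0,t))=P(\tau>t)$. By \eqref{dual} and symmetry,
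\[
P(G(1,t))=P\Big(\min_{s\le t}X_s\ge-1\Big)\le\kappa^{-1}P(\tau>t),
\]
where the inequality comes from forcing a first step to the right through the event $\{U_0\le\kappa\}$.

Let $S$ be large and even, and put
\[
\mathcal A=E[\tau\wedge(S+1)]=\sum_{s=0}^SP(\tau>s)\ \ge\ 1 .
\]
Note that $P(\tau>s)\le2\mathcal A/S$ for $s\ge S/2$. So the terms of \eqref{arms1} with $\min(s,S-s)\le S^{1/3}$ add up to at most $CS^{-2/3}\mathcal A$.

For the other terms use Proposition \ref{strict}, with $r_1=4\lceil S^{1/24}\rceil$ and with the largest $K$ such that $2r_K^2\le S^{1/3}$. Then $4^K$ is of order $S^{1/4}$. Thus $\gamma\le1/S$ and $e^{-c_3K}\le S^{-c}$, and these terms add up to at most $CS^{-1-c}\mathcal A^2$. We conclude that
\[
1\le CS^{-2/3}\mathcal A+CS^{-1-c}\mathcal A^2 .
\]
Hence $\mathcal A\ge S^{1/2+c'}$ for some $c'>0$ and all large even $S$. The theorem follows because $E[\tau\wedge t]$ is nondecreasing in $t$.
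\end{proof}

\end{document}
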